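\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}[thm]{Open Question}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Delta-matroids as subsystems of the Boolean lattice]{Delta-matroids
as subsystems of the Boolean lattice: excluded minors and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonin, Chun, and Noble found the infinitely many excluded minors for
delta-matroids among set systems. We extend their theorem to jump
systems, and we show that, up to an exponentially small proportion of
exceptions, the excluded minors with at most four elements suffice and
force an explicit structure. In particular, the number of delta-matroids
on $n$ labeled elements is asymptotic to
$2(n+\sqrt e\,)e^{(n+1)/2}2^{2^{n-1}}$, which proves a strong form of a
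conjecture of Funk, Mayhew, and Noble. We also show that there are
$2^{(1+o(1))2^n/n}$ even delta-matroids. Finally, we show that almost no
even delta-matroids, and almost no matroid stack delta-matroids, are
sparse paving. This answers a question and disproves a conjecture of
Bonin, Chun, and Noble.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{set system} $(E,\mathcal F)$ consists of a finite set $E$ and a
family $\mathcal F$ of its subsets, which are called \emph{feasible}. It
is \emph{proper} when some set is feasible, and \emph{even} when the sizes
of the feasible sets all have the same parity. Following
Bouchet~\cite{Bou}, a proper set system is a \emph{delta-matroid} when it
has the following exchange property.
\begin{quote}
(SE) \ If $X,Y\in\mathcal F$ and $u\in X\sd Y$, then
$X\sd\{u,v\}\in\mathcal F$ for some $v\in X\sd Y$, where $v=u$ is allowed.
\end{quote}

Bonin, Chun, and Noble~\cite{BCN} asked which feasible sets can be
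discarded from a full Higgs lift delta-matroid, of which $(E,2^E)$ is the
largest example, without destroying (SE). Their answer is the next
result~\cite[Theorem 5.1]{BCN}. In it, $S_k$ is the $k$-element system
$(E,\{\emptyset,E\})$, and $T_1,\ldots,T_8$ are certain systems with three
or four elements.

\begin{thm}\label{bcn}
The excluded minors for delta-matroids among proper set systems are the
twists of $S_k$, for $k\ge3$, and the twists of $T_1,\ldots,T_8$.
\end{thm}

Calvert, Dermenjian, Fink, and Smith~\cite{CDFS} recently gave a
characterization of the same kind for strong delta-matroids. In
Section~\ref{sec:jump}, we extend Theorem~\ref{bcn} from subsets of
$\{0,1\}^E$ to arbitrary sets of lattice points by finding the excluded
minors for jump systems.

Theorem~\ref{bcn} does not say what the permissible families of discarded
sets look like, or how many there are. Let $d_n$ and $e_n$ be the numbers
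of delta-matroids and even delta-matroids on $\{1,\ldots,n\}$. With
logarithms to base two, Funk, Mayhew, and Noble~\cite{FMN} proved that
$d_n\ge(1-o(1))n2^{2^{n-1}}$ and that, for large $n$,
\[
\log\log(d_n+1)\le n-1+0.369,\qquad
-1\le\log\log e_n-(n-\log n)\le O(\log\log n).
\]
They conjectured that $0.369$ can be replaced by $o(1)$. To our knowledge
these bounds have not been improved; they are the ones quoted
in~\cite{NW}. Our main result, Theorem~\ref{main}, gives
\[
d_n=\bigl(1+O(n^c2^{-n})\bigr)\,2\,(n+\sqrt e\,)\,e^{(n+1)/2}\,2^{2^{n-1}}
\]
for a constant $c$. It also shows that almost every set system that avoids
the excluded minors with at most four elements avoids all of them, and
that its infeasible sets induce a disjoint union of vertices, edges, and
stars $K_{1,n}$ in the hypercube. The proof occupies
Sections~\ref{sec:cont}--\ref{sec:count}.

The model for this formula is the theorem of Korshunov and
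Sapozhenko~\cite{KS} that the hypercube has $(2\sqrt e+o(1))2^{2^{n-1}}$
stable sets. We follow the plan of its later proofs (see~\cite{Gal,JP}):
approximate by containers, then sum over clusters of defects. Two
difficulties are new. Infeasible sets can have many infeasible neighbors,
and the two parity classes are replaced by $2n+2$ overlapping extremal
sets.

In Section~\ref{sec:even}, we prove that $\log e_n\sim2^n/n$. In
Section~\ref{sec:sp}, we disprove \cite[Conjecture 6.8]{BCN} and answer
\cite[Open Question 6.9]{BCN}, both of which concern sparse paving
delta-matroids.

\section{Background}

\subsection{Set systems in the hypercube}
Let $E=\{1,\ldots,n\}$ and $N=2^{n-1}$. In all estimates, $n$ is assumed
to be large. We view $V=2^E$ as the vertex set of the hypercube $Q_n$, and
we write $x+T$ for $x\sd T$ and $x+a$ for $x\sd\{a\}$. The sets of even
and odd size form $V_0$ and $V_1$. A \emph{square} is a two-dimensional
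subcube. For $X\subseteq V$, let $\Gamma(X)$ be the set of vertices with a
neighbor in $X$, let $\deg_X(v)$ be the number of neighbors of $v$ in $X$,
and let $\|X\|$ be the number of edges inside $X$. The \emph{boundary} of
$X$ is the set of edges with exactly one end in $X$.

The \emph{twist} $S*A$ of a set system $S$ is obtained by adding $A$ to
each feasible set. The \emph{minors} of $S$ are its restrictions to the
subcubes that contain a feasible set~\cite[Lemma 2.1]{BCN}. In a
delta-matroid, every feasible set contains a feasible set of minimum
size~\cite[Lemma 1.2]{BCN}.

We describe a set system by its family $U\subseteq V$ of infeasible sets.
A vertex $z\in U$ is \emph{exposed} if it has a neighbor outside $U$, and
\emph{buried} otherwise. Let $I(z)=\{a\in E:z+a\in U\}$.

\begin{lemma}\label{cube}
A proper set system is a delta-matroid if and only if $z+T\in U$ for every
exposed $z$ and every $T\subseteq I(z)$. Its minors with at most four
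elements are all delta-matroids if and only if this holds whenever
$|T|\le3$.
\end{lemma}

\begin{proof}
Property (SE) fails for $(X,Y,u)$ exactly when $z=X+u$ is in $U$ and
$T=z\sd Y$ is contained in $I(z)$. Such a failure lies in a subcube of
dimension $|T|+1$.
\end{proof}

We call $U$ \emph{admissible} if it satisfies the condition for $|T|\le3$.
Admissibility passes to subcubes, and $U$ is admissible if and only if each
component of $Q_n[U]$ is. A set is \emph{thin} if it induces a graph of
maximum degree at most one. Thin sets are admissible. They meet each square
at most twice, so they have at most $N$ vertices. The \emph{frames} are the
$2n+2$ thin sets
\[
V_0,\quad V_1,\quad V_0\sd\{x:i\in x\},\quad V_1\sd\{x:i\in x\}
\qquad(i\in E).
\]
Each has $N$ vertices, and two frames share at most $N/2$. (Subsets of
frames give the lower bound on $d_n$ in~\cite{FMN}.) For each frame $K$, we
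split $Q_n$ into two \emph{halves} along the coordinate $i$, using $i=n$
for $V_0$ and $V_1$. Then $K$ meets each half in a parity class.

\subsection{Tools}
Counting edges gives the first relation below. The second is the
edge-isoperimetric inequality~\cite{Hart}.
\begin{align}
|X|&=N+(\|X\|-\|V-X\|)/n,\label{size}\\
\|X\|&\le\tfrac12|X|\log|X|.\label{edge}
\end{align}
We also use the standard fact that a graph of maximum degree $\Delta$ has
at most $(e\Delta)^k$ connected $k$-sets containing a given vertex.

For functions on $V$, let $\langle f,h\rangle$ be the average of $fh$. Let
$T_\rho f(x)$ be the mean of $f(y)$, where $y$ is obtained from $x$ by
changing each coordinate independently with probability $(1-\rho)/2$. If
$|h|\le1$ and $h$ is supported on a fraction $\mu$ of $V$, then
hypercontractivity~\cite[Chapter 9]{OD} gives
\begin{equation}\label{hyper}
\langle h,T_\rho h\rangle\le\mu^{2/(1+\rho)}\qquad(0\le\rho\le1).
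\end{equation}

We obtain upper bounds by encoding. If $\Omega$ is a known set and
$|\Omega|\le n^{O(1)}k$, where $k\ge1$, then recording a subset of $\Omega$
of size at most $k$ costs $O(k\log n)$ bits. When we record a random
sample, we use Markov's inequality to fix an outcome in which both the size
of the sample and the number of exceptional vertices are at most three
times their means.

\section{The excluded-minor characterization of jump systems}\label{sec:jump}

In this section, sums are taken in $\mathbb Z^E$, the unit vectors are
$\mathbf e_i$, and $|x|$ is the $\ell_1$-norm. Let $[x,y]$ be the smallest
box containing $x$ and $y$. A \emph{step} from $x$ toward $y$ is a point
$z\in[x,y]$ with $|z-x|=1$. A nonempty set $J\subseteq\mathbb Z^E$ is a
\emph{jump system}~\cite{BC} if, for all $x,y\in J$ and every step $z$ from
$x$ toward $y$, either $z$ or some step from $z$ toward $y$ is in $J$. The
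jump systems in $\{0,1\}^E$ are the delta-matroids.

A \emph{minor} of $J$ is a nonempty intersection of $J$ with a box. Minors
of jump systems are jump systems, and any failure of the axiom occurs in a
finite minor. Two sets are \emph{equivalent} if they are related by
translating, permuting or negating coordinates, and inserting or removing
constant coordinates.

\begin{thm}\label{jump}
Up to equivalence, the excluded minors for jump systems are the sets
$\{0,y\}$ with $|y|\ge3$ and the following eighteen sets $\{0,y\}\cup X$.
\[
\begin{array}{c|l}
y&\text{choices for }X\\\hline
111&\{011\},\ \{010,001\},\ \{010,011\},\ \{010,001,011\}\\
1111&\{0110\},\ \{0110,0101\},\ \{0110,0101,0011\},\\
&\{0110,0101,0011,0111\}\\
12&\{01\},\ \{02\},\ \{01,02\}\\
13&\{02\},\ \{02,03\}\\
22&\{02\}\\
121&\{011\},\ \{020\},\ \{011,020\},\ \{011,020,021\}
\end{array}
\]
\end{thm}

The first eight sets are equivalent to $T_1,\ldots,T_8$, so
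Theorem~\ref{bcn} is the case $J\subseteq\{0,1\}^E$. As in~\cite{BCN}, we
examine a minimal failure of the axiom.

\begin{proof}
Let $J$ be an excluded minor. We may assume that the axiom fails for the
step $\mathbf e_1$ from $0$ toward some $y\ge0$. By minimality,
$J\subseteq[0,y]$. The failure says that no $v\in J$ has $v_1\ge1$ and
$|v|\le2$, so $|y|\ge3$. If $v\in J$ and $v_1\ge1$, then the axiom fails in
$J\cap[0,v]$, so $v=y$. Thus $v_1=0$ for all $v$ in $X=J-\{0,y\}$.

Assume that $X\ne\emptyset$. For $v\in X$, the set $J\cap[v,y]$ is a jump
system, and the step $v+\mathbf e_1$ shows that $|y-v|\le2$. Also
$J\cap[0,v]$ is a jump system, so some point of $X$ has norm at most two.
Hence $y_1\le2$ and $|y|\le4$. If $y_1=2$, then $X=\{y-2\mathbf e_1\}$. If
$y_1=1$ and $|y|=4$, put $y'=y-\mathbf e_1$. Then each point of $X$ is $y'$
or a step from $y'$ toward $0$. If $y'\in X$, then the axiom in
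$J\cap[0,y']$ puts all of these steps in $X$.

Up to permuting coordinates, the pairs $(y,X)$ that meet these conditions
are those in the table together with $(111,\{010\})$, $(21,\{01\})$, and
$(211,\{011\})$. The map $v\mapsto y-v$ shows that the last three are
equivalent to pairs in the table.

Conversely, each listed set violates the axiom at $(0,y)$, and its other
minors omit $0$ or $y$. The axiom always holds for points at distance at
most two. The only remaining pair is $\{0,y'\}$, when $|y|=4$ and
$y'\in X$. It satisfies the axiom since $X$ then contains every point of
norm two in $[0,y']$.
\end{proof}

\section{Admissible sets}\label{sec:cont}

We now state the main result. By Lemma~\ref{cube}, each of its three
classes is contained in the next.

\begin{thm}\label{main}
There is a constant $c$ such that each of the following classes of proper
set systems on $\{1,\ldots,n\}$ has
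\[
\bigl(1+O(n^c2^{-n})\bigr)\,2\,(n+\sqrt e\,)\,e^{(n+1)/2}\,2^{2^{n-1}}
\]
members:
\begin{enumerate}
\item those for which each component of $Q_n[U]$ is $K_1$, $K_2$, or
$K_{1,n}$;
\item the delta-matroids;
\item those with no minor isomorphic to a twist of
$S_3,S_4,T_1,\ldots,T_8$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:count}. Here we show that most
admissible sets are nearly contained in large thin sets. The graphs $G_y$
in Step 1 below adapt the local covers of~\cite{BPV,FMN}.

\begin{prop}\label{cont}
Let $g\ge n^4$ and let $\Omega\subseteq V$ with $|\Omega|\le n^4g$. Let
$\mathcal A$ be the family of admissible sets $U$ such that, for
$A=U\cap V_1$, we have $|\Gamma(A)|\le g$ and $\Omega$ contains every
vertex within distance two of $A$. To each $U\in\mathcal A$ we can assign a
thin set $L$ and an integer $s$ so that
\begin{enumerate}
\item $|U-L|\le s$ and $N-|L|\le s$;
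\item $|L\cap V_1|\le2g$, and $\deg_L(z)\le n/2$ for all $z\in U$;
\item for each $\sigma\ge0$, at most $2^{N-\sigma/100+O(g\log^2n/n)}$
members of $\mathcal A$ have $s\ge\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma=1/100$. Fix $\delta>0$ so small that, for every $b$, a $b$-set
has at most $2^{\gamma b}$ subsets of size at most $3\delta b/\gamma$. Take
$U\in\mathcal A$. Since $|A|\le|\Gamma(A)|$, the set
$U_0=U\cap(A\cup\Gamma(A))$ has at most $2g$ vertices. It contains every
vertex of $U$ that has a neighbor in $U$.

\smallskip
\emph{Step 1. With $O(g\log^2n/n)$ bits we can specify $R\subseteq U_0$
such that $\deg_{U-R}(z)\le\delta n$ for all $z\in U$.}

For $y\in U$, let $G_y$ be the graph on $E$ in which $ab$ is an edge if the
square $\{y,y+a,y+b,y+a+b\}$ lies in $U$. If $y$ is exposed, then the edges
of $G_y$ are the pairs in $I(y)$. Suppose that $y$ is buried and that $a$
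has degree less than $n-1$ in $G_y$. Then $y+a$ is exposed. If $ab$ and
$ac$ are edges, then $\{a,b,c\}\subseteq I(y+a)$, so $y+b+c\in U$ and $bc$
is an edge. Thus, in both cases, deleting the vertices of degree $n-1$ from
$G_y$ leaves a disjoint union of cliques. Hence $G_y$ costs $O(n\log n)$
bits.

Let $H$ be the set of vertices that lie in at least $\delta^2n^2/4$ squares
contained in $U$. Sample each $y\in U_0$ with probability
$4\ln n/(\delta n)^2$, record $y$ and $G_y$, and put the corresponding
squares in $R$. Each vertex of $H$ is missed with probability at most
$1/n$. Record the missed vertices and add them to $R$. Next, while some
buried vertex has more than $\delta n$ neighbors outside $R$, record it and
add its neighbors to $R$. This happens at most $2g/(\delta n)$ times.

The cost is as claimed, and buried vertices now satisfy the degree bound.
If $z$ is exposed and $|I(z)|>\delta n$, then each neighbor of $z$ in $U$
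lies in at least $\binom{|I(z)|-1}2$ squares contained in $U$, so it is in
$H\subseteq R$.

\smallskip
\emph{Step 2. With $O(g\log^2n/n)$ more bits we can specify $P\supseteq U$
such that $|P\cap V_1|\le2g$ and $\deg_{U-R}(v)\le3\delta n$ for all
$v\in P$.}

Let $Z=(U-R)\cup(V_0-\Gamma(A))$, so $\deg_Z(z)\le\delta n$ for $z\in U$.
The set $X=Z\sd V_0$ lies in $A\cup\Gamma(A)$. Sample each of its vertices
with probability $q=9\ln n/(\delta^2n)$, obtaining $X'$. By Chernoff's
bound, $\deg_{X'}(v)/q$ is within $\delta n$ of $\deg_X(v)$ with
probability at least $1-n^{-2}$. Only the at most $2gn$ vertices of
$\Gamma(X)$ can be exceptions. Record $X'$, the exceptions, and their
degrees into $X$.

Since $\deg_Z(v)$ is $\deg_X(v)$ on $V_0$ and $n-\deg_X(v)$ on $V_1$, we
now know every $\deg_Z(v)$ to within $\delta n$. Let $P$ consist of the
vertices whose estimate is at most $2\delta n$. Then $U\subseteq P$ and
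$\deg_Z\le3\delta n$ on $P$. Each vertex of $P\cap V_1$ has at least $n/2$
neighbors in $\Gamma(A)$, so $|P\cap V_1|\le2g$.

\smallskip
\emph{Step 3. The definition of $L$ and $s$.}

Fix a pair $(R,P)$ that arises. All choices in this step depend only on
this pair. Start with $K=P-R$. While some $v\in P$ has more than $\gamma n$
neighbors in $K$, delete those neighbors from $K$. At the end, put $Y=P-K$
and $y=|Y|$. Each deleted batch contains at most $3\delta n$ vertices of
$U$, so there are at most $2^{\gamma y}$ possibilities for $U-K$.

Let $K_*$ be the set of vertices of $K$ whose neighbors all lie in $P$.
Each vertex of $P$ has at most $\gamma n$ neighbors in $K$, so counting
edges between $K_*$ and $Y$ gives $|K_*|\le2\gamma y$. From $K-K_*$, remove
a maximal family of disjoint squares, and then a maximal family of disjoint
three-vertex paths. Let $m$ be the total number of pieces removed. What
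remains is a thin set $L$. Put
\[
x=|K-L|\le4m+2\gamma y,\qquad t=N-|L|\ge0,\qquad s=t+x+y.
\]
Assertions (1) and (2) hold.

\smallskip
\emph{Step 4. The count.}

Every vertex of $U$ in $K-K_*$ is exposed. So $U$ cannot contain exactly
three vertices of a removed square, which leaves at most $12$ of the $16$
patterns. Let $u,v,u'$ be a removed path, and let $w$ complete it to a
square. If $w\notin U$, then $u,v,u'$ are not all in $U$. If $w\in U$, then
$u,v\in U$ forces $u'\in U$. By the maximality of the family of squares,
$w$ is neither in $L$ nor in a removed path.

Reveal $U$ first outside $K$, then on $K_*$, on the squares, on the paths,
and on $L$. Each path admits at most $7$ patterns, and $\log(8/7)>1/6$. So
the logarithm of the number of sets $U$ that give $(R,P)$ is at most
\begin{equation}\label{cnt}
\gamma y+|K|-m/6\le N+(x-t)+2\gamma y-x/24.
\end{equation}
Now $\|K\|\le\|L\|+\gamma nx\le2g+\gamma nx$ and
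$\|V-K\|\ge(1-\gamma)ny/2$. By \eqref{size},
\[
x-t=|K|-N\le2g/n+\gamma x-(1-\gamma)y/2.
\]
Write $x-t=\gamma(x-t)+(1-\gamma)(x-t)$ in \eqref{cnt} and apply this bound
to the second term. The result is at most
\[
N+\frac{2g}n-\gamma t-\Bigl(\frac1{24}-2\gamma\Bigr)x
-\Bigl(\frac{(1-\gamma)^2}2-2\gamma\Bigr)y\le N+\frac{2g}n-\frac s{100}.
\]
Summing over the pairs $(R,P)$ gives (3).
\end{proof}

Taking $\Omega=V$, $g=N$, and $\sigma=0$ gives $\log d_n\le(1+o(1))N$,
which already proves the conjecture in~\cite{FMN}.

\section{Large thin sets}\label{sec:thin}

We next show that a thin set with nearly $N$ vertices is close to a frame.
We need a variant of Talagrand's isoperimetric inequality~\cite{Tal}, which
we prove by the semigroup method of Ledoux~\cite{Led}. Write
$D_af(x)=(f(x)-f(x+a))/2$.

\begin{lemma}\label{iso}
Let $f$ be the indicator of $W\subseteq V$ and let $\mu=|W|/2^n$. If all
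but at most $m$ boundary edges of $W$ have an end in a set $B$, then, for
$0\le\rho\le1$,
\[
\mu-\langle f,T_\rho f\rangle\le2^{-n}\bigl((1-\rho)m+2\sqrt n\,|B|\bigr).
\]
In particular, $\mu(1-\mu)\le2^{-n}(m+2\sqrt n\,|B|)$.
\end{lemma}

\begin{proof}
For $0<\rho<1$, let $h_a=\rho^{-1}D_aT_\rho f$. Since
$\langle f,T_\rho f\rangle=\sum_S\rho^{|S|}\hat f(S)^2$, its derivative in
$\rho$ is $\sum_a\langle D_af,h_a\rangle$. Only boundary edges contribute
to this sum, and the edge $\{x,x+a\}$ contributes at most
$2^{-n}|h_a(x)|=2^{-n}|h_a(x+a)|$.

Fix $x$, and let $y$ be as in the definition of $T_\rho f(x)$. Up to sign,
$2h_a(x)$ is the difference between the two conditional means of $f(y)$
given the $a$th coordinate of $y$. So $|h_a(x)|\le1$, and
$\pm\sqrt{1-\rho^2}\,h_a(x)$ is the mean of the product of $f(y)$ with that
coordinate, normalized to have mean zero and variance one. The normalized
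coordinates are orthonormal, so Bessel's inequality gives
$\sum_ah_a(x)^2\le1/(1-\rho^2)$. By the Cauchy--Schwarz inequality at each
vertex of $B$, the derivative is at most
$2^{-n}(m+|B|\sqrt{n/(1-\rho^2)})$. Integrate from $\rho$ to $1$.
\end{proof}

\begin{prop}\label{stab}
Let $L$ be thin and let $t=N-|L|$.
\begin{enumerate}
\item If $|L\sd V_0|\le N/32$, then $|L\sd V_0|\le100\sqrt n\,t$, and
likewise for $V_1$.
\item If $t\le N\log^3n/n$, then $|L\sd K|\le200\sqrt n\,t$ for some frame
$K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=L\sd V_0$, with $f$ and $\mu$ as above. The boundary of $W$ consists
of the edges inside $L$ and those inside $V-L$. Let $B$ be the set of
vertices of $V-L$ with more than $n/4$ neighbors in $V-L$, and let $M$ be
the set of boundary edges that avoid $B$. If a path $v+a,v,v+b$ avoided
$L\cup B$, then its translate in some direction would lie in $L$. As $L$ is
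thin, it follows that $M$ is a matching. Thus $\|L\|\le|M|\le|W|$. Since
$\|V-L\|=\|L\|+nt$ by \eqref{size}, we have
\[
|B|\le8t+8|W|/n.
\]

For (1), take $\rho=1/2$. By \eqref{hyper},
$\langle f,T_\rho f\rangle\le\mu^{4/3}\le\mu/4$. Lemma~\ref{iso} gives
$\frac34|W|\le\frac12|W|+16\sqrt n\,t+16|W|/\sqrt n$, and (1) follows.

For (2), let $\beta=|B|/2^n=O(\log^3n/n)$. Let $W_a$ be the set of ends of
the edges of $M$ in direction $a$, and let $\mu_a=|W_a|/2^n$. The sets
$W_a$ are disjoint. A square contains an even number of boundary edges of
$W$. So if it avoids $B$ and contains an edge of $M$, then the opposite
edge is in $M$. Hence every boundary edge of $W_a$ has an end in
$B\cup(B+a)$. By Lemma~\ref{iso}, $\mu_a(1-\mu_a)\le4\sqrt n\,\beta$, so
$\mu_a\le n^{-1/3}$ or $\mu_a\ge1-n^{-1/3}$.

Suppose that $\mu_i\ge1-n^{-1/3}$ for some $i$. Then all but $o(N)$
boundary edges of $W\sd\{x:i\in x\}$ have an end in $B$. By
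Lemma~\ref{iso}, this set or its complement has size $o(N)$.

Suppose instead that $\mu_a\le n^{-1/3}$ for all $a$. We argue as
in~\cite{KKL}. The function $D_af$ is supported on a fraction at most
$\mu_a+2\beta\le2n^{-1/3}$ of $V$, and these bounds sum to $O(\log^3n)$.
For each fixed $\rho<1$, the Fourier expansion and \eqref{hyper} give
\[
\langle f,T_\rho f\rangle-\mu^2\le\sum_a\langle D_af,T_\rho D_af\rangle
\le\sum_a(\mu_a+2\beta)^{2/(1+\rho)}=o(1).
\]
Lemma~\ref{iso} now gives $\mu(1-\mu)\le1-\rho+o(1)$. As $\rho$ is
arbitrary, $\mu(1-\mu)=o(1)$.

In both cases, $|L\sd K|=o(N)$ for some frame $K$. In each half for $K$,
the set $L$ has between $N/2-t$ and $N/2$ vertices. Applying (1) in the two
halves proves (2).
\end{proof}

Combining part (2) with Proposition~\ref{cont}, for $\Omega=V$, $g=N$, and
$\sigma=N\log^3n/n$, gives the next result.

\begin{cor}\label{rough}
All but at most $2^{N-N/n}$ admissible sets $U$ satisfy
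$|U-K|\le Nn^{-0.4}$ for some frame $K$.
\end{cor}

\section{The number of delta-matroids}\label{sec:count}

Fix a frame $K$. For $A\subseteq V-K$, let $w_K(A)$ be the probability that
$A\cup B$ is admissible, where $B$ is a uniformly random subset of $K$.
Thus $2^Nw_K(A)$ admissible sets have $U-K=A$. In this section we write
$a=|A|$ and $g=|\Gamma(A)\cap K|$. If $A^0$ and $A^1$ are the parts of $A$
in the two halves, and $w'$ denotes weights computed within a half, then
\begin{equation}\label{halves}
w_K(A)\le w'(A^0)\,w'(A^1).
\end{equation}

A \emph{cluster} is a nonempty subset of $V-K$ that becomes connected when
vertices at distance at most four are joined. Since $K$ is thin, a
component of $A\cup B$ that avoids $A$ is admissible. Any other component
meets just one maximal cluster of $A$ and lies within distance two of it.
Hence $w_K(A)$ is the product of the weights of the maximal clusters of
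$A$. Put $\lambda_K=(n+2)/2$ if $K$ is $V_0$ or $V_1$, and
$\lambda_K=(n+1)/2$ otherwise.

\begin{lemma}\label{weights}
If $a=1$, then $w_K(A)=\lambda_K/N$. If $a$ is bounded, then
$w_K(A)\le n^{O(1)}2^{-an}$. In all cases, $w_K(A)\le2^{-(g-3a)/18}$.
\end{lemma}

\begin{proof}
Let $A=\{z\}$. If $z$ is exposed, then admissibility requires
$|I(z)|\le1$. For a parity class, the allowed sets $I(z)$ are therefore
$\emptyset$, the singletons, and $E$, so the weight is $(n+2)2^{-n}$. For
another frame, with special coordinate $i$, we have $z+i\notin U$, so $z$
is exposed. Here $I(z)=\{b\}$ is allowed exactly when $z+b+i\notin U$. The
weight is $2^{-(n-1)}+(n-1)2^{-n}=(n+1)2^{-n}$. Note that the component of
$z$ is always $K_1$, $K_2$, or $K_{1,n}$.

By \eqref{halves} and symmetry, it suffices to prove the other assertions
for $K=V_0$. If $z\in A$ is exposed, then $\binom{|I(z)|}2\le a-1$, so
$|I(z)|\le a$. For bounded $a$, this leaves $n^{O(1)}$ choices for
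$U\cap\Gamma(A)$. Also $g\ge an-a^2$, since two vertices have at most two
common neighbors. This proves the second assertion.

At most $a$ vertices have all their neighbors in $A$. Assign each other
vertex of $\Gamma(A)$ to a neighbor in $A$. We obtain at least $(g-3a)/3$
disjoint triples $\{z+b,z+c,z+d\}$ with $z\in A$, whose members are exposed
whenever they are in $U$. If $z+b+c\in A$, then $z+b\in U$ forces
$z+c\in U$. Otherwise $z+b,z+c\in U$ forces $z$ to be buried, so
$z+d\in U$. Each triple thus admits at most $7$ patterns, which proves the
last assertion.
\end{proof}

\begin{lemma}\label{small}
The sum of $w_K(A)e^{a/n}$ over the clusters with $a\ge2$ and
$g\ge a\log^2n$ is at most $n^{O(1)}2^{-n}$. Every cluster with $a\le n^4$
has $g\ge a\log^2n$.
\end{lemma}

\begin{proof}
There are at most $2^nn^{O(1)}$ clusters with $2\le a\le101$, and each has
weight at most $n^{O(1)}2^{-2n}$. If $a>101$, then $g\ge100n$. For each
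such $g$, at most $2^ng(en^4)^{g/\log^2n}=2^{n+o(g)}$ clusters occur in the
sum. By Lemma~\ref{weights}, they contribute at most $2^{n-g/20}$. Summing
over $g$ proves the first assertion. If $a\le n^4$, then \eqref{edge} gives
$(n-1)a\le(a+g)\,O(\log n)$, which proves the second.
\end{proof}

\begin{lemma}\label{large}
For $K=V_0$, the sum of $w_K(A)e^{a/n}$ over the clusters with
$a\le Nn^{-1/3}$ and $g<a\log^2n$ is $O(2^{-n})$.
\end{lemma}

\begin{proof}
Fix $g$, and note that $n^4<a\le g=o(N)$. Choose a maximal set
$T\subseteq A$ of vertices with disjoint neighborhoods. Then $|T|\le g/n$,
and every vertex of $A$ is within distance two of $T$. So $T$ is connected
when vertices at distance at most eight are joined, and there are at most
$2^{n+O(g\log n/n)}$ choices for $T$. For each, apply
Proposition~\ref{cont}, with $\Omega$ the set of vertices within distance
four of $T$.

Let $L$ and $s$ be assigned to an admissible set $U$ with $U\cap V_1=A$.
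Each vertex of $A$ has at least $n/2$ neighbors in $V_0-L$, so
\[
a/2\le|L\sd V_0|=2|L\cap V_1|+N-|L|\le4g+s.
\]
Either $s>g$ or Proposition~\ref{stab}(1) applies. In both cases
$s\ge g/(200\sqrt n\log^2n)$. By Proposition~\ref{cont}(3), the total
weight of the clusters with this value of $g$ is at most
\[
2^{\,n+O(g\log^2n/n)-g/(20000\sqrt n\log^2n)}\le2^{-gn^{-0.6}}.
\]
Multiply by $e^{g/n}$ and sum over $g>n^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{bcn} and Lemma~\ref{cube}, class (3) consists of the proper
systems for which $U$ is admissible. We bound it from above and class (1)
from below.

For a parity class, the last three lemmas show that the sum of
$w_K(A)e^{a/n}$ over all clusters with $a\le Nn^{-1/3}$ is at most $n$. By
multiplicativity, the sum over all sets with $a\le Nn^{-1/3}$ is at most
$e^n$. Applying this in each half and using \eqref{halves}, we get, for
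every frame,
\[
\sum_{n^4<|A|\le Nn^{-0.4}}w_K(A)\le e^{2n-n^3}.
\]
Multiplicativity and Lemmas~\ref{weights} and~\ref{small} give
\[
\sum_{|A|\le n^4}w_K(A)\le\exp\bigl(\lambda_K+n^{O(1)}2^{-n}\bigr).
\]
By Corollary~\ref{rough}, there are at most
$(1+n^{O(1)}2^{-n})\,2^N\sum_Ke^{\lambda_K}$ admissible sets.

For the lower bound, use only sets $A$ of at most $n^2$ vertices with
pairwise distances at least five. The resulting admissible sets give
members of class (1), and for each frame their number is at least
\[
2^N\sum_{j\le n^2}\frac{(N-n^6)^j}{j!}\Bigl(\frac{\lambda_K}N\Bigr)^j
\ge(1-n^{O(1)}2^{-n})\,2^Ne^{\lambda_K}.
\]
A set counted for two frames has at most $2n^2$ vertices outside their
intersection, so there are at most $2^{N/2+O(n^3)}$ such sets. Finally,
$\sum_Ke^{\lambda_K}=2e^{(n+2)/2}+2ne^{(n+1)/2}$.
\end{proof}

\section{Even delta-matroids}\label{sec:even}

\begin{thm}\label{even}
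We have $\log e_n=(1+o(1))2^n/n$.
\end{thm}

For the upper bound, we encode a delta-matroid whose feasible sets lie in
$V_0$. Let $r(y)$ be the distance from $y$ to the nearest feasible set.
Adjacent vertices have values of $r$ that differ by exactly one, so each
neighbor of $y$ is either \emph{upper} or \emph{lower}. Let $\Lambda(y)$ be
the set of directions of the upper neighbors. The \emph{cell} of $y$ is
$\Phi(y)=\{y+T:T\subseteq\Lambda(y)\}$. The \emph{floor} of a cell is the
set of its vertices at which $r$ is least.

\begin{lemma}\label{cell}
Each vertex is in the floor of its own cell and of no other. Each vertex of
a cell that is not in the floor has a lower neighbor in the cell.
\end{lemma}

\begin{proof}
Twist so that $y=\emptyset$. Then $\Lambda(y)$ consists of the elements in
no minimum feasible set. So every feasible set has at least $r(y)$ elements
outside $\Lambda(y)$, and $r\ge r(y)$ on $\Phi(y)$. If $y'\in\Phi(y)$ has
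no lower neighbor in $\Phi(y)$, as holds for floor vertices, then
$\Phi(y')\supseteq\Phi(y)$. Hence $r(y)\ge r(y')$, so $y'$ is in the floor,
and $\Phi(y')=\Phi(y)$ by symmetry.
\end{proof}

\begin{lemma}\label{sparse}
With $o(N/n)$ bits we can specify a family $R$ of infeasible sets such that
$X=\{x:r(x)=2\}-R$ has the following properties: $|X|=O(Nn^{-0.999})$; each
$x\in X$ has $|\Lambda(x)|\le n^{0.001}$; and $\deg_X(w)\le n^{0.01}$
whenever $r(w)=3$.
\end{lemma}

\begin{proof}
Call a cell \emph{rich} if its floor has at least $n^3$ vertices, and
\emph{poor} otherwise. There are at most $2^n/n^3$ rich cells, and each
costs $2n$ bits. Record those on which $r\ge1$ and put them in $R$.

Say that $y$ \emph{sees} $x$ if their distance is less than $r(y)$; then
$x$ is infeasible. Sample each $y\in V$ with probability $2\ln n/n^2$,
record $y$ and $r(y)$, and add the vertices that it sees to $R$. After
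recording $O(N/n^2)$ exceptions, $R$ contains every vertex that is seen by
at least $n^2$ vertices.

For $\ell\ge n^{0.001}$, let $Y_\ell$ be the set of $x$ such that $r(x)=2$,
$|\Lambda(x)|\le\ell$, and all lower neighbors of $x$ have poor cells. We
claim that
\begin{equation}\label{Y}
|Y_\ell|=O(N\ell/n).
\end{equation}
We may assume that $\ell\le n/2$. Take a poor cell of dimension $m$ with
$r=1$ on its floor $F$, and let $k$ be the number of edges between $F$ and
$Y_\ell$. These edges lie in the cell, so $k\le m|F|$. If $m>2\ell$, then
each vertex of $Y_\ell$ in the cell has at least $\ell$ neighbors in $F$.
Then \eqref{edge} gives $k\le(|F|+k/\ell)\,O(\log n)$, so
$k=O(|F|\log n)$. Thus $k\le2\ell|F|$ in both cases. Floors are disjoint
and each vertex of $Y_\ell$ has at least $n/2$ lower neighbors, so
\eqref{Y} follows.

Now take a poor cell of dimension $m>n^{0.001}$ with $r=2$ on its floor
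$F$. We claim that
\begin{equation}\label{F}
|F-R|\le|F|\,m^{-2}(\log n)^{O(1)}.
\end{equation}
Let $F_i$ be the set of vertices of the cell with $r=2+i$. By
Lemma~\ref{cell}, $|F_i|\le m^i|F|$. Put $j=3000$ and $B_j=\emptyset$. For
$i=j-1,\ldots,0$, let $B_i$ be the set of vertices of $F_i$ with at least
$m/2$ neighbors in $F_{i-1}\cup B_{i+1}$. These sets have size at most
$n^{O(1)}$, so \eqref{edge} gives
$|B_i|\le(|F_{i-1}|+|B_{i+1}|)\,O(\log n/m)$. By downward induction,
$|B_i|\le m^{i-2}|F|(\log n)^{O(1)}$. For $i<j$, a vertex of $F_i-B_i$ has
more than $m/2$ neighbors in $F_{i+1}-B_{i+1}$. So a vertex of $F-B_0$ is
at distance $j$ from at least $(m/2)^j/j!\ge n^2$ vertices of $F_j$, all of
which see it. This proves \eqref{F}.

If $w$ is a lower neighbor of $x$ and $b\in\Lambda(x)$, then
$r(w+b)\ge r(x+b)-1>r(w)$. Hence $\Phi(w)\supseteq\Phi(x)$. It follows that
if $x\in X$ and $|\Lambda(x)|\le\ell$, then $\Phi(x)$ is poor and its whole
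floor lies in $Y_\ell$. By \eqref{Y} and \eqref{F}, for
$\ell\ge2n^{0.001}$, at most $N(\log n)^{O(1)}/(n\ell)$ vertices $x\in X$
have $\ell/2<|\Lambda(x)|\le\ell$. Summing over
$\ell=2n^{0.001},4n^{0.001},\ldots$, we see that we can record all $x\in X$
with $|\Lambda(x)|>n^{0.001}$ and move them to $R$. Now
$|X|=O(Nn^{-0.999})$ by \eqref{Y}.

Finally, while some $w$ has $r(w)=3$ and $\deg_X(w)>n^{0.01}$, record $w$
and add its neighbors to $R$. This happens $O(Nn^{-1.009})$ times.
\end{proof}

A pair $\{w+a,w+b\}\subseteq X$ is \emph{tame} if its common neighbors $w$
and $w+a+b$ both have $r=1$, and \emph{wild} otherwise. Each vertex of $X$
is in at most $n^{0.011}$ wild pairs. For a tame pair, either choice of
$w$, and $c\notin\{a,b\}$, we call $x=w+c$ an \emph{apex} of the pair and
$x+a+b$ its \emph{twin}. An apex and its twin have $r\le2$. By
Lemma~\ref{cube}, applied at $w$ and at $w+a+b$, they are both feasible or
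both infeasible.

\begin{lemma}\label{twin}
With $o(N/n)$ more bits we can specify a set $C\subseteq V_0$ and the set
$X-C$, where each vertex of $C$ is an apex of at most $n^{0.1}$ tame pairs.
\end{lemma}

\begin{proof}
Let $x$ be an apex of more than $n^{0.1}$ tame pairs. Among these, choose a
maximal family of disjoint pairs with distinct differences $\{a,b\}$, and
hence with distinct twins. Suppose that it has $\mu<n^{0.04}$ members. Let
$w$ be a neighbor of $x$. Consider the vertices $w+a\in X-\{x\}$ that are
in no chosen pair and for which $a$ is in no chosen difference. By
maximality, any two of them form a wild pair. So $w$ has at most
$4\mu+n^{0.011}+1\le5n^{0.04}$ neighbors in $X-\{x\}$. Therefore, among
pairs with apex $x$, at most $10n^{0.04}$ contain a given vertex and at
most $5n^{0.04}$ have a given difference. By maximality, $x$ is an apex of
at most $25n^{0.08}$ tame pairs, a contradiction. Thus $\mu\ge n^{0.04}$.

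Sample each $y\in X$ with probability $n^{-0.01}$, and record $y$ and
$\Lambda(y)$. This costs $O(Nn^{-1.008}\log n)$ bits and identifies the
tame pairs in the sample. Form a graph on $V_0$ by joining each apex of
such a pair to its twin. By Chernoff's bound, each $x$ as above has degree
at least $n^{0.01}$ with probability at least $1-n^{-2}$. Record the
$O(N/n^2)$ exceptions and which of them are in $X$.

In a component with at least $n^{0.01}$ vertices, either all vertices are
feasible or all have $r=2$. In the second case, the component meets $R$ or
lies in $X$. Record one vertex from each of the at most $|X|n^{-0.01}$ such
components that lie in $X$. We now know $X$ on all of these large
components and on the exceptions. Let $C$ be the rest of $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
We shrink $C$ by the method of Kleitman and Winston~\cite{KW}. Let $k\ge2$
be an integer with $|C|\le2kNn^{-2/3}$. We show that $o(N/n)$ bits specify
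a set $C'\subseteq C$, with $|C'|\le(1+o(1))kN/n$, and the set $X-C'$.

Let $G$ be the graph on $C$ in which two vertices are adjacent if they have
a common neighbor $w$ in $Q_n$ with $\deg_C(w)>k$. A tame pair that is an
edge of $G$ has at least $k-1$ apexes in $C$. So $G[X\cap C]$ has at most
\[
n^{0.1}|C|/(k-1)+n^{0.011}|X|=O(Nn^{-0.56})
\]
edges. Record its $O(Nn^{-1.06})$ vertices of degree more than $\sqrt n$,
and delete them from $G$.

While the remaining graph has a vertex of degree at least $kn/\log n$, take
the first such vertex $x$ in a fixed order. If $x\notin X$, delete it. If
$x\in X$, record $x$ and its remaining neighbors in $X$, and delete $x$ and
all of its neighbors. The second case occurs at most $2Nn^{-5/3}\log n$
times, so we record $O(Nn^{-7/6}\log n)$ vertices. The recorded vertices
determine the run of the procedure, the final vertex set $C'$, and $X-C'$.
Writing $d(w)=\deg_{C'}(w)$ for $w\in V_1$, we have
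\[
n|C'|=\sum_wd(w)\le kN+\frac1k\sum_{d(w)>k}d(w)(d(w)-1)
\le kN+\frac{2n|C'|}{\log n},
\]
which gives the required bound on $|C'|$.

Apply this with $k=\lceil n^{2/3}\rceil$, then $k=\lceil n^{1/3}\rceil$,
and then $k=2$. Spending one bit on each vertex that remains, we have
specified $R\cup X$ with $(2+o(1))N/n$ bits. By (SE), the feasible sets are
connected by moves of length two, so they form one component of
$V_0-(R\cup X)$ under such moves. Naming it takes $n$ bits. Twisting by an
element accounts for the other parity, and the upper bound follows.

For the lower bound, Kabatiansky and Panchenko~\cite{KP} showed that, as
$m\to\infty$, there are binary codes of length $m$ and minimum distance at
least three with $(1-o(1))2^m/(m+1)$ words. Adding a parity bit gives a set
$Z\subseteq V_0$ of minimum distance at least four and size $(1-o(1))N/n$.
Let $Z'$ be the disjoint union of $Z$ and $Z+\{1,2\}$. Each vertex of $V_1$
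has at most two neighbors in $Z'$. By Lemma~\ref{cube}, for every
$Y\subseteq Z'$, the set $V_1\cup Y$ is the family of infeasible sets of an
even delta-matroid. Hence $\log e_n\ge(2-o(1))N/n$.
\end{proof}

It follows that the four-element excluded minors cannot all be omitted from
Theorem~\ref{main}(3). None of the $2^{N+1}-2$ proper even set systems has
a three-element excluded minor, and almost none is a delta-matroid.
Including them changes the count by a proportion of order $e^{-n/2}/n$,
which exceeds the error term. We have not settled the weaker statement
below.

\begin{open}
Among proper set systems with no minor isomorphic to a twist of
$S_3,T_1,T_2,T_3$, or $T_4$, does the proportion of delta-matroids tend to
one?
\end{open}

\section{Sparse paving delta-matroids}\label{sec:sp}

\emph{Layer $i$} of a set system is its family of feasible $i$-sets, and
the layer is \emph{proper} if it is nonempty. As in~\cite{BCN}, a
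delta-matroid is a \emph{matroid stack} if each proper layer is the family
of bases of a matroid, and it is \emph{sparse paving} if all of these
matroids are sparse paving. A proper layer $i$ gives a sparse paving
matroid exactly when no two infeasible $i$-sets are at distance two
(see~\cite{BPV}). By (SE), the indices of successive proper layers of a
delta-matroid differ by at most two.

Bonin, Chun, and Noble asked whether almost all even delta-matroids are
sparse paving. They are not.

\begin{thm}
The proportion of even delta-matroids on $E$ that are sparse paving is
$O(n^22^{-n/10})$.
\end{thm}

\begin{proof}
Let $\mathcal S$ be the class of even sparse paving delta-matroids in which
every layer of the relevant parity is proper. Given any even sparse paving
delta-matroid, declare all sets in its improper layers of that parity to be
feasible. Each vertex of the other parity then has at most two infeasible
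neighbors, so the result is in $\mathcal S$ by Lemma~\ref{cube}. Each
member of $\mathcal S$ arises at most $(n+1)^2$ times, so it suffices to
bound $|\mathcal S|$.

For an even delta-matroid $D$, consider the pairs $\{x,x+a+b\}$ of
infeasible sets that have the parity of the feasible sets. Let $\nu(D)$ be
the largest number of such pairs whose differences $\{a,b\}$ are disjoint.
After a uniformly random twist, these $\nu(D)$ pairs are equicardinal
independently with probability $1/2$. So $D*A\in\mathcal S$ for a fraction
at most $2^{-\nu(D)}$ of the sets $A$. Each twist permutes the even
delta-matroids, so
\[
|\mathcal S|\le2^{-n/10}e_n+|\{D:\nu(D)\le n/10\}|.
\]

If $\nu(D)\le n/10$, then some set of $\lfloor n/5\rfloor$ coordinates
meets all of the differences. Fixing these coordinates splits $Q_n$ into
subcubes of dimension $m\ge4n/5$. In each, the infeasible sets of the
relevant parity have minimum distance at least four, so deleting a
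coordinate gives a code of length $m-1$ and minimum distance at least
three. By~\cite{BTW}, there are at most $2^{(1+o(1))2^{m-1}/m}$ such codes.
Hence at most $2^{(5/4+o(1))N/n}$ even delta-matroids have
$\nu(D)\le n/10$. By Theorem~\ref{even}, this is $o(2^{-n/10}e_n)$.
\end{proof}

They also conjectured that almost all matroid stack delta-matroids are
sparse paving. This fails already in layer $1$; our proof says nothing
about the layers near $n/2$.

\begin{thm}
The proportion of matroid stack delta-matroids on $E$ that are sparse
paving is $O(n^52^{-\sqrt{n/2}})$.
\end{thm}

\begin{proof}
A sparse paving delta-matroid $D$ has the following two properties.
\begin{enumerate}
\item If layer $i$ is proper, then an infeasible $i$-set has at most one
infeasible neighbor whose size is the index of a proper layer.
\item If layer $i$ is proper, then no subcube of infeasible sets contains
both a set of size less than $i$ and a set of size more than $i$.
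\end{enumerate}
For (1), there is at most one such neighbor of each size. If both existed,
then the $i$-set would be exposed, and Lemma~\ref{cube} would give another
infeasible $i$-set at distance two from it. For (2), such a subcube would
contain two $i$-sets at distance two.

Let $j\ge3$ be least such that layers $j$ and $j+1$ are proper, with
$j=n+1$ if there is none. Obtain $D'$ by declaring all $i$-sets feasible
whenever $i<j$ and layer $i$ is improper. The condition of Lemma~\ref{cube}
holds in $D'$ at sets of size at most $j$ by (1), and at larger sets by
(2). So $D'$ is a sparse paving delta-matroid in which layers $0,\ldots,4$
are proper. The indices in $\{3,\ldots,j-1\}$ of proper layers of $D$ form
a progression with difference two, so each $D'$ arises $O(n^3)$ times.

Now fix the layers of index at least three of such a $D'$. Let $\mathcal M$
be the family of matchings $M$ on $E$ with the following property: if the
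members of $M$ are the only infeasible sets of size at most two, then every
infeasible set of size at most three has at most one infeasible neighbor.
This family is closed under taking subsets. By (1), at most
$(n+1)|\mathcal M|$ delta-matroids $D'$ have the fixed layers.

Let $u(M)$ be the number of elements that $M$ does not cover. Counting the
ways to delete an edge from a member of $\mathcal M$ gives
\[
\sum_{M\in\mathcal M}\frac{n-u(M)}2\le\sum_{M\in\mathcal M}\binom{u(M)}2,
\]
so the mean of $u(M)^2$ is at least $n$. Hence $u(M)\ge\sqrt{n/2}$ for at
least $|\mathcal M|/(2n)$ matchings. For each of these, declare infeasible
the members of $M$ and any collection of uncovered singletons, other than
the collection of all $n$ singletons. By Lemma~\ref{cube} and (2), the
result is a delta-matroid, and each of its proper layers gives a matroid.
Thus at least $(2^{\sqrt{n/2}}-1)|\mathcal M|/(2n)$ matroid stack
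delta-matroids have the fixed layers. Summing over the choices of these
layers completes the proof.
\end{proof}

\end{document}
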